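\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation*}{Notation}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\opA}{\mathsf{A}}
\newcommand{\opB}{\mathsf{B}}
\newcommand{\dmax}{d_{\mathsf{max}}}
\DeclareMathOperator{\ex}{ex}

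\title{Tur\'an numbers of sparse hypergraphs beyond skeletal degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degeneracy $d$ of a bipartite graph determines its Tur\'an number in the form $n^{2-\Theta(1/d)}$. Fox, Sankar, Simkin, Tidor, and Zhou bounded the Tur\'an number of a $k$-uniform $k$-partite hypergraph in terms of the degeneracies of its skeletons. They conjectured that the truth is $n^{k-\Theta_k(1/d)}$, where $d$ is the largest of these degeneracies.

We disprove this conjecture for every $k\geq4$. Specifically, we construct $k$-uniform $k$-partite hypergraphs, all of whose skeletons are $d$-degenerate, with Tur\'an number $\Omega(n^{k-\epsilon})$ for $\epsilon=O_k(d^{-1}(\log\log d/\log d)^{k-3})$. It follows that no function of the skeletal degeneracies determines the saving in the exponent up to a constant factor. The proof iterates a random construction that gains a factor of order $\log d/\log\log d$ for each unit of uniformity above three.
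\end{abstract}

\maketitle

\section{Introduction}

How many edges can an $n$-vertex $k$-uniform hypergraph have if it contains no copy of a given hypergraph $H$? The answer is the \emph{Tur\'an number} $\ex(n,H)$. It has order $n^k$ unless $H$ is $k$-partite, in which case it is $O(n^{k-\epsilon})$ for some $\epsilon=\epsilon(H)>0$ by theorems of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST54} and Erd\H{o}s \cite{Erd64}. The best possible $\epsilon$ is rarely known. A more modest aim is to read it off from $H$ up to a factor depending only on $k$.

For graphs this can be done. Call a graph or hypergraph \emph{$d$-degenerate} if its vertices can be ordered so that each one comes last in at most $d$ edges. Its \emph{degeneracy} is the least such $d$. Random graphs show that a bipartite graph of degeneracy $d\geq2$ has Tur\'an number $\Omega(n^{2-2/d})$, and Alon, Krivelevich, and Sudakov proved an upper bound of the same form.

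\begin{theorem}[{\cite[Theorem 3.5]{AKS03}}]
If $H$ is bipartite and $d$-degenerate, then $\ex(n,H)=O_H(n^{2-1/(4d)})$.
\end{theorem}

Erd\H{o}s \cite{Erd67} had predicted that $4d$ could be replaced by $d$. This was refuted for $d=2$ by OpenAI in 2026 (see \cite{Wei}), but what is at stake there is only the constant factor.

For hypergraphs, degeneracy alone gives no such control. Fox, Sankar, Simkin, Tidor, and Zhou \cite{FSSTZ} showed that one should also take the subsets of the edges into account.

\begin{definition}[\cite{FSSTZ}]
Let $H$ be $k$-uniform and let $1\leq i<k$. The \emph{$i$-skeleton} of $H$ is the $(i+1)$-uniform hypergraph formed by the $(i+1)$-element subsets of the edges of $H$. Its degeneracy is denoted by $d_i(H)$, and $\dmax(H)=\max_{1\leq i<k}d_i(H)$.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.4 and 3.2]{FSSTZ}}]
\label{thm:FSSTZ}
Given $k\geq2$, there are $c_k,C_k>0$ such that all $k$-uniform $k$-partite hypergraphs $H$ with two or more edges satisfy
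\[\Omega_k\left(n^{k-\frac{C_k}{\dmax(H)}}\right)\leq\ex(n,H)\leq O_H\left(n^{k-\frac{c_k}{d_1(H)^{k-1}}}\right).\]
\end{theorem}

They proposed to close the gap by showing that the lower bound is always correct.

\begin{conjecture}[{\cite[Conjecture 6.2]{FSSTZ}}]
\label{conj:FSSTZ}
For each $k$ there is $c_k>0$ such that $\ex(n,H)=O_H(n^{k-c_k/\dmax(H)})$ whenever $H$ is $k$-uniform and $k$-partite.
\end{conjecture}

Our main result is that the lower bound in Theorem~\ref{thm:FSSTZ} can be beaten by an unbounded factor in the exponent. In particular, Conjecture~\ref{conj:FSSTZ} is false in every uniformity $k\geq4$.

\begin{theorem}
\label{thm:main}
For every $k\geq4$ there is $C_k>0$ with the following property. For all sufficiently large $d$ there is a $k$-uniform $k$-partite hypergraph $H$ with $\dmax(H)\leq d$ and
\[\ex(n,H)\geq\Omega_H\left(n^{k-\frac{C_k}{d}\left(\frac{\log\log d}{\log d}\right)^{k-3}}\right).\]
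\end{theorem}

For $k=4$ the counterexample can be taken to be small and explicit. Given a Latin square $L$ of order $d$, let $J_L$ be the $4$-uniform $4$-partite hypergraph with the $2d+2d^2$ vertices $u_i,v_i,x_{i,a},y_{i,a}$, where $i,a\in[d]$, and the $d^3$ edges
\[\{u_i,\ v_{L(a,a')},\ x_{i,a},\ y_{i,a'}\},\qquad i,a,a'\in[d].\]
Thus the link of each $u_i$ is a copy of $L$, and these copies share their symbols.

\begin{theorem}
\label{thm:four}
There is $C>0$ such that every Latin square $L$ of sufficiently large order $d$ satisfies $d\leq\dmax(J_L)\leq3d$ and
\[\ex(n,J_L)\geq\Omega_d\left(n^{4-\frac{C\log\log d}{d\log d}}\right).\]
\end{theorem}

One might hope to repair the conjecture by combining $d_1(H),\ldots,d_{k-1}(H)$ in a different way. This is not possible.

\begin{corollary}
\label{cor:profile}
Let $k\geq4$. For all sufficiently large $d$ there are $k$-uniform $k$-partite hypergraphs $H_0$ and $H_1$ with $d_i(H_0)=d_i(H_1)$ for every $1\leq i<k$, such that
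\[\ex(n,H_0)\leq O_{k,d}\left(n^{k-\frac1d}\right)\qquad\text{and}\qquad\ex(n,H_1)\geq\Omega_{k,d}\left(n^{k-\frac{C_k}{d}\left(\frac{\log\log d}{\log d}\right)^{k-3}}\right).\]
\end{corollary}

The closest earlier construction is the one behind Theorem~\ref{thm:FSSTZ}, which takes the $k$-cliques of a random hypergraph of uniformity at most $k$. Conlon, Lee, and Sidorenko \cite{CLS} improved the exponent given by the deletion method for hypergraphs that violate Sidorenko's inequality, and Lee \cite{Lee25} used related inequalities to prove upper bounds for special families. We know of no earlier example, in any fixed uniformity, in which the saving in the exponent is $o(1/\dmax(H))$. We do not improve the upper bound in Theorem~\ref{thm:FSSTZ}, and the case $k=3$ of Conjecture~\ref{conj:FSSTZ} remains open.

Here is the idea of the construction. Give every pair of vertices a random label of length about $(\log n)/d$. The labels on a copy of $K_{d,d}$ must then take many values. Encode each label as a list of addresses, each of length about $\log d$, and give every vertex a random table that is indexed by addresses and has entries of length about $\log\log d$. A vertex reads a label by looking up its addresses. The result is a much shorter label for a triple. Now suppose that $d$ different labels are read by all vertices of another copy of $K_{d,d}$, and that only a few different results occur. This makes the tables on the two sides positively correlated, and we forbid such correlations in an edge. We therefore obtain a contradiction by prescribing only the short labels. With more vertices in an edge, the short labels can be shortened again.

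The key probabilistic fact is that a positive correlation between sparse random sets is far more costly to cancel than to create. It is similar in spirit to the rectangle bounds for set disjointness in communication complexity \cite{BFS86,Raz92}, although we use no results from that area.

In Section~\ref{sec:host} we construct the host hypergraph. In Section~\ref{sec:lower} we use it to prove Theorem~\ref{thm:four}, Theorem~\ref{thm:main}, and Corollary~\ref{cor:profile}, in that order. Section~\ref{sec:open} discusses what remains open.

\section{Constructing the host hypergraph}
\label{sec:host}

In this section we build a hypergraph with many edges whose tuples of vertices carry labels at $k-2$ levels. At the first level the labels are forced to vary, and at the last level they are almost constant.

\begin{notation*}
Logarithms are natural. A \emph{tuple} is a sequence of distinct vertices, and we use the same symbol for a tuple and for its set of entries. We write $(f,z)$ for the tuple $f$ followed by the vertex $z$. A set or tuple is \emph{covered} by a hypergraph $G$ if it is contained in an edge of $G$.
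\end{notation*}

\begin{setup}
\label{stp}
Fix $k\geq4$ and put $s=k-3$. Let $D$ be sufficiently large in terms of $k$, and let $n$ be sufficiently large in terms of $k$ and $D$. Define
\[r=\lceil(\log D)^k\rceil,\qquad M=2^kr,\qquad q=Mr,\qquad b=\left\lfloor\frac{\log D}{5\log q}\right\rfloor,\qquad\epsilon=\frac{8k\cdot k!}{Db^s}.\]
Note that $k!<M<D$ and $b=\Theta_k(\log D/\log\log D)$, so that
\begin{equation}
\label{eq:epsilon}
\epsilon=O_k\left(\frac1D\left(\frac{\log\log D}{\log D}\right)^{k-3}\right).
\end{equation}
\end{setup}

The next lemma contains everything that we will need to know about the host.

\begin{lemma}
\label{lem:host}
In Setup~\ref{stp} there is a $k$-uniform hypergraph $G$ on $[n]$ with $\Omega_{k,D}(n^{k-\epsilon})$ edges, together with maps $\ell_j$ from the $(j+1)$-tuples in $[n]$ to finite sets $\Lambda_j$ for $1\leq j\leq s+1$, such that the following hold.
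\begin{enumerate}[(a)]
\item\label{itm:base} If $U,V\subseteq[n]$ are disjoint sets of size $2D$, then for some $u\in U$ the labels $\ell_1(u,v)$ with $v\in V$ take at least $D$ values.
\item\label{itm:read} Let $1\leq j\leq s$, and let $f_1,\ldots,f_D$ be $(j+1)$-tuples with distinct labels $\ell_j(f_i)$. Let $X,Y$ be disjoint sets of size $D$ that avoid these tuples, and suppose that $\{x,y\}$ is covered for all $x\in X$ and $y\in Y$. Then the labels $\ell_{j+1}(f_i,z)$ with $i\in[D]$ and $z\in X\cup Y$ take more than $M$ values.
\item\label{itm:sieve} Let $1\leq j\leq s$, let $T\subseteq\Lambda_j$ have size at most $2^kD$, and let $X,Y$ be disjoint sets of size $D$. Then there are $x\in X$ and $y\in Y$ such that at most $r$ members of $T$ occur as $\ell_j(f)$ for a tuple $f$ that avoids $x,y$ and has $f\cup\{x,y\}$ covered.
\item\label{itm:top} The map $\ell_{s+1}$ takes at most $k!$ values on covered tuples.
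\end{enumerate}
\end{lemma}

\begin{remark}
Property \ref{itm:read} carries variation from one level to the next, but it turns $D$ distinct labels into only $M$ of them. Property \ref{itm:sieve} will let us recover $D$ distinct labels and repeat the step. It is not needed for Theorem~\ref{thm:four}.
\end{remark}

We begin by fixing the sets of labels. Let $N$ be the least integer with $n\leq q^{b^sND/8}$, so that $N\to\infty$ with $n$. Put
\[N_j=b^{s-j}N\quad(0\leq j\leq s),\qquad\Lambda_j=[q]^{N_{j-1}}\quad(1\leq j\leq s+1),\qquad Q=|\Lambda_1|.\]
Every $\Lambda_j$ has size at most $Q$, and the choice of $N$ gives
\begin{equation}
\label{eq:n}
n\leq Q^{D/8}\qquad\text{and}\qquad q^N\leq q\,n^{8/(Db^s)}.
\end{equation}
Since $q^b\leq D^{1/5}$, we have
\begin{equation}
\label{eq:rate}
|\Lambda_j|=q^{bN_j}\leq D^{N_j/5}\qquad\text{for }1\leq j\leq s.
\end{equation}
Also $\log Q=Nb^s\log q\leq N(\log D)^s\leq Nr/100$, that is,
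\begin{equation}
\label{eq:slack}
e^{-Nr}\leq Q^{-100}.
\end{equation}

\subsection{Two probabilistic lemmas}

Put $m=\lceil D^{3/2}\rceil$. For $1\leq j\leq s$ let $\Omega_j=[N_j]\times[m]$, whose elements we call \emph{addresses}. The first lemma assigns addresses to labels so that different labels have mostly different addresses. It is the usual random construction of an unbalanced expander (see \cite{GUV09} for background).

\begin{lemma}
\label{lem:code}
Let $1\leq j\leq s$. One can choose an address $\omega_t(\lambda)\in\{t\}\times[m]$ for each $\lambda\in\Lambda_j$ and $t\in[N_j]$ so that any distinct $\lambda_1,\ldots,\lambda_D\in\Lambda_j$ satisfy
\[\big|\{\omega_t(\lambda_i):t\in[N_j],\ i\in[D]\}\big|\geq DN_j/2.\]
\end{lemma}

\begin{proof}
Choose the addresses independently and uniformly. Fix $\lambda_1,\ldots,\lambda_D$ and reveal their $DN_j$ addresses one at a time. Whatever has been revealed so far, the next address repeats an earlier one with probability at most $D/m\leq D^{-1/2}$. If the inequality fails, then at least $DN_j/2$ steps are repeats, and this has probability at most $2^{DN_j}D^{-DN_j/4}$. By \eqref{eq:rate} there are at most $D^{DN_j/5}$ choices of the labels. The probability that some choice fails is therefore at most $(2D^{-1/20})^{DN_j}<1$.
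\end{proof}

The second lemma shows that a negative correlation between two families of sparse random sets is very unlikely.

\begin{lemma}
\label{lem:tail}
Let $\Omega$ be a finite set, and let $\xi_\omega,\eta_\omega$ for $\omega\in\Omega$ be independent binomial random variables, each with $D$ trials and mean $\mu>0$. Then for every $\tau\geq0$,
\[\Pr\left(\sum_{\omega\in\Omega}\max\{0,(\mu-\xi_\omega)(\eta_\omega-\mu)\}\geq\tau\right)\leq(D+1)^{2|\Omega|}e^{-\tau/(3\mu)}.\]
\end{lemma}

\begin{proof}
Write $h(x)=(\sqrt x-\sqrt\mu)^2$. We first recall a standard form of the Chernoff bound,
\begin{equation}
\label{eq:chernoff}
\Pr(\xi_\omega=i)\leq e^{-h(i)}\qquad\text{for }0\leq i\leq D.
\end{equation}
For $i=0$ this says $(1-\mu/D)^D\leq e^{-\mu}$. For $i\geq1$ put $z=\sqrt{i/\mu}$. Using $\log z\geq1-1/z$, we get
\[\Pr(\xi_\omega=i)\leq z^{-i}\,\E[z^{\xi_\omega}]\leq\exp\big(\mu(z-1)-i\log z\big)\leq\exp\big(\mu(z-1)-i(1-1/z)\big)=e^{-h(i)}.\]

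Next we claim that all real $x,y\geq0$ satisfy
\begin{equation}
\label{eq:skew}
(\mu-x)(y-\mu)\leq3\mu\big(h(x)+h(y)\big).
\end{equation}
By scaling we may take $\mu=1$. The left side is symmetric in $x$ and $y$, and it is positive only if $1$ lies between them. So we may write $x=(1-\alpha)^2$ and $y=(1+\beta)^2$ with $0\leq\alpha\leq1$ and $\beta\geq0$. As $1-x\leq\min\{2\alpha,1\}$,
\[(1-x)(y-1)=(1-x)(2\beta+\beta^2)\leq4\alpha\beta+\beta^2\leq2\alpha^2+3\beta^2,\]
which proves \eqref{eq:skew}.

By \eqref{eq:skew}, every outcome of the variables $\xi_\omega,\eta_\omega$ in the event under consideration satisfies $\sum_\omega(h(\xi_\omega)+h(\eta_\omega))\geq\tau/(3\mu)$. By \eqref{eq:chernoff} and independence, each such outcome has probability at most $e^{-\tau/(3\mu)}$. There are at most $(D+1)^{2|\Omega|}$ outcomes.
\end{proof}

\subsection{The random construction}

Fix addresses as in Lemma~\ref{lem:code} for each $1\leq j\leq s$. Make the following random choices, all independently.
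\begin{itemize}
\item For each ordered pair $(u,v)$ of distinct vertices, choose $\ell_1(u,v)\in\Lambda_1$ uniformly.
\item For each vertex $z$ and each $1\leq j\leq s$, choose a uniformly random \emph{table} $\chi^j_z\colon\Omega_j\to[q]$.
\item For each unordered pair $P$ of vertices and each $1\leq j\leq s$, choose $R^j_P\subseteq\Lambda_j$ by including each label independently with probability $q^{-N}$.
\item Choose $k!$ independent uniform elements of $\Lambda_{s+1}=[q]^N$, and let $T^*$ be the set that they form.
\end{itemize}
The higher labels are defined recursively. For $1\leq j\leq s$, a $(j+1)$-tuple $f$, and a vertex $z\notin f$, put
\begin{equation}
\label{eq:labels}
\ell_{j+1}(f,z)=\Big(\chi^j_z\big(\omega_t(\ell_j(f))\big)\Big)_{t\in[N_j]}\in[q]^{N_j}=\Lambda_{j+1}.
\end{equation}

To measure the correlation between two tables, let $\delta^j_z(\omega,a)=\mathbf 1[\chi^j_z(\omega)=a]-1/q$, and define
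\[\Delta_j(x,y)=\sum_{t\in[N_j]}\ \sum_{a,a'\in[q]}\ \Bigg|\sum_{\omega\in\{t\}\times[m]}\delta^j_x(\omega,a)\,\delta^j_y(\omega,a')\Bigg|.\]
We declare a $k$-set $e\subseteq[n]$ to be an edge of $G$ if it meets the following three conditions.
\begin{enumerate}[(E1)]
\item\label{itm:E1} For all distinct $x,y\in e$ and all $1\leq j\leq s$, we have $\Delta_j(x,y)\leq N_jD/16$.
\item\label{itm:E2} For every pair $P\subseteq e$, every $1\leq j\leq s$, and every $(j+1)$-tuple $f$ in $e\setminus P$, we have $\ell_j(f)\in R^j_P$.
\item\label{itm:E3} For every $(k-1)$-tuple $f$ in $e$, we have $\ell_{s+1}(f)\in T^*$.
\end{enumerate}

\begin{lemma}
\label{lem:density}
Each $k$-set is an edge of $G$ with probability at least $p=\frac12q^{-k\cdot k!\,N}$.
\end{lemma}

\begin{proof}
Let $x\neq y$. The innermost sum in $\Delta_j(x,y)$ has $m$ independent terms, each with mean zero and variance at most $q^{-2}$. Hence its expected absolute value is at most $\sqrt m/q$, and $\E[\Delta_j(x,y)]\leq N_jq\sqrt m$. By Markov's inequality, \ref{itm:E1} fails with probability at most $16s\binom k2q\sqrt m/D$. This is at most $1/2$, since $q\sqrt m=D^{3/4+o(1)}$.

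Now condition on $\ell_1$ and on the tables. These determine all labels and whether \ref{itm:E1} holds. Condition \ref{itm:E2} asks for at most $s\binom k2(k-2)!=sk!/2$ independent events, each of probability $q^{-N}$. There are $k!$ tuples in \ref{itm:E3}. That condition holds if, for each $i$, the $i$-th element chosen for $T^*$ is the label of the $i$-th tuple. This has probability $q^{-k!N}$, independently of \ref{itm:E2}. The result follows because $1+s/2\leq k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:host}]
Property \ref{itm:top} always holds, by \ref{itm:E3}. We show that each of \ref{itm:base}, \ref{itm:read}, \ref{itm:sieve} fails with probability at most $Q^{-D^2}$. By \eqref{eq:n}, there are at most $n^{2D}\leq Q^{D^2/4}$ ways to choose two vertex sets of size $D$.

\medskip
\noindent\emph{Property \ref{itm:base}.} Fix $U$ and $V$. For a given $u\in U$, the $2D$ labels $\ell_1(u,v)$ all lie in some set of size $D$ with probability at most $Q^D(D/Q)^{2D}=(D^2/Q)^D$. These events are independent for different $u$. Since $D^2\leq Q^{1/4}$ for large $n$, they all occur with probability at most $Q^{-3D^2/2}$. There are at most $n^{4D}\leq Q^{D^2/2}$ choices of $U$ and $V$, which gives the required bound.

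\medskip
\noindent\emph{Property \ref{itm:read}.} Fix $1\leq j\leq s$, distinct labels $\lambda_1,\ldots,\lambda_D\in\Lambda_j$, sets $T_t\subseteq[q]$ of size $M$ for $t\in[N_j]$, and disjoint vertex sets $X,Y$ of size $D$. Define
\[S=\{\omega_t(\lambda_i):t\in[N_j],\ i\in[D]\},\qquad A_z=\{(t,w)\in\Omega_j:\chi^j_z(t,w)\in T_t\}.\]
Call these choices \emph{bad} if $S\subseteq A_z$ for all $z\in X\cup Y$, and $\Delta_j(x,y)\leq N_jD/16$ for all $x\in X$ and $y\in Y$.

If \ref{itm:read} fails, then some choice is bad. Indeed, take $\lambda_i=\ell_j(f_i)$, and let $T_t$ contain the $t$-th coordinates of the at most $M$ distinct labels $\ell_{j+1}(f_i,z)$. Then $S\subseteq A_z$ by \eqref{eq:labels}, and the bounds on $\Delta_j$ follow from \ref{itm:E1}.

We now estimate the probability that a fixed choice is bad. This event depends only on the tables $\chi^j_z$ with $z\in X\cup Y$. Each address belongs to each $A_z$ independently with probability $M/q=1/r$. Thus
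\[\xi_\omega=|\{x\in X:\omega\in A_x\}|\qquad\text{and}\qquad\eta_\omega=|\{y\in Y:\omega\in A_y\}|\qquad(\omega\in\Omega_j)\]
are independent binomial variables with $D$ trials and mean $\mu=D/r$. For $\omega\in\{t\}\times[m]$ we have $\mathbf 1[\omega\in A_z]-1/r=\sum_{a\in T_t}\delta^j_z(\omega,a)$. Therefore
\[\sum_{\omega\in\Omega_j}\left(\mathbf 1[\omega\in A_x]-\frac1r\right)\left(\mathbf 1[\omega\in A_y]-\frac1r\right)\leq\Delta_j(x,y).\]
Suppose that the choice is bad. Summing over $x\in X$ and $y\in Y$ gives
\[\sum_{\omega\in\Omega_j}(\xi_\omega-\mu)(\eta_\omega-\mu)\leq\frac{N_jD^3}{16}.\]
Each $\omega\in S$ contributes $(D-\mu)^2\geq D^2/2$ to this sum, and $|S|\geq DN_j/2$ by Lemma~\ref{lem:code}. The other addresses must compensate, so
\[\sum_{\omega\in\Omega_j\setminus S}(\mu-\xi_\omega)(\eta_\omega-\mu)\geq\frac{N_jD^3}4-\frac{N_jD^3}{16}=\frac{3N_jD^3}{16}.\]
By Lemma~\ref{lem:tail}, the choice is bad with probability at most
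\[(D+1)^{2mN_j}e^{-N_jD^2r/16}\leq e^{-N_jD^2r/32}\leq Q^{-3D^2}.\]
Here the first inequality uses $m=\lceil D^{3/2}\rceil$, and the second uses $N_j\geq N$ and \eqref{eq:slack}.

There are at most $Q^D$ choices of the labels and at most $q^{MN_j}\leq Q^M$ choices of the sets $T_t$. The total number of choices is thus at most $sQ^{D+M+D^2/4}\leq Q^{D^2}$, and a union bound finishes this case.

\medskip
\noindent\emph{Property \ref{itm:sieve}.} By \ref{itm:E2}, it is enough to find $x\in X$ and $y\in Y$ with $|R^j_{\{x,y\}}\cap T|\leq r$. Fix $j,X,Y$ and a nonempty set $T$. For large $n$, a given pair fails with probability at most
\[(2^kDq^{-N})^r\leq q^{-Nr/2}\leq Q^{-50},\]
by \eqref{eq:slack}. The $D^2$ pairs are independent, so all of them fail with probability at most $Q^{-50D^2}$. There are at most $sQ^{2^kD+D^2/4}\leq Q^{D^2}$ choices of $j,T,X,Y$, and we again apply a union bound.

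\medskip
Let $\mathcal E$ be the event that all four properties hold. With $p$ as in Lemma~\ref{lem:density}, we have $p\geq\frac12Q^{-k\cdot k!}$, and hence $\Pr(\neg\mathcal E)\leq3Q^{-D^2}\leq p/2$. It follows that
\[\E[e(G)\mathbf 1_{\mathcal E}]\geq\binom nk\big(p-\Pr(\neg\mathcal E)\big)\geq\frac p2\binom nk\geq\frac14q^{-k\cdot k!}\,n^{-\epsilon}\binom nk,\]
where the last step uses \eqref{eq:n}. Some outcome in $\mathcal E$ has at least this many edges.
\end{proof}

\section{Lower bounds on the Tur\'an number}
\label{sec:lower}

We now find sparse hypergraphs that do not occur in the host $G$. In uniformity four there are only two levels of labels, and the argument is short.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The $1$-skeleton of $J_L$ contains $K_{d,d}$, so $\dmax(J_L)\geq d$. For the upper bound, list the vertices $u_i$ first, then the $v_i$, then the $x_{i,a}$, and finally the $y_{i,a}$. Among the subsets of edges, a vertex $y_{i,a}$ comes last in $2d+1$ pairs, $3d$ triples, and $d$ quadruples. Any other vertex comes last in at most $d+1$ pairs, at most $d$ triples, and no quadruple. Hence $\dmax(J_L)\leq3d$.

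Let $G$ be given by Lemma~\ref{lem:host} with $k=4$ and $D=\lfloor d/2\rfloor$. By \eqref{eq:epsilon} it suffices to show that $G$ has no copy of $J_L$. Suppose that it has one, and identify the copy with $J_L$. By \ref{itm:base} there are an index $i$ and a set $V'$ of $D$ vertices $v_{i'}$ such that the labels $\ell_1(u_i,v)$, $v\in V'$, are distinct. Put $X=\{x_{i,a}:a\in[D]\}$ and $Y=\{y_{i,a}:a\in[D]\}$. Every pair between $X$ and $Y$ is covered. So by \ref{itm:read}, the labels $\ell_2(u_i,v,z)$ with $v\in V'$ and $z\in X\cup Y$ take more than $M>4!$ values. But each row and each column of $L$ contains every symbol, so all of these triples are covered. This contradicts \ref{itm:top}.
\end{proof}

For larger $k$ we build the forbidden hypergraph one level at a time. Throughout the rest of this section we work in Setup~\ref{stp}.

\subsection{Building $H$}

By a \emph{complex} we mean a finite set of vertices colored with $[k]$, together with a family of nonempty sets called \emph{faces}. We require that every singleton is a face, that nonempty subsets of faces are faces, and that no face contains two vertices of the same color. Whenever we add a face, we also add its nonempty subsets. The \emph{type} of a face is its set of colors, and an \emph{ordered face} is a tuple whose entries form a face. A complex has \emph{width at most $w$} if its vertices can be ordered so that each one comes last in at most $w$ faces.

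For each $I\subseteq[k]$ with $|I|\leq k-2$, fix two distinct colors $\alpha(I),\beta(I)\notin I$. An \emph{$I$-block} is a copy of the graph $K_{D,D}$, regarded as a complex, whose two sides have colors $\alpha(I)$ and $\beta(I)$.

\begin{definition}
\label{defn:operations}
Let $\cC$ be a complex and let $1\leq j\leq s$. Let $I$ range over the subsets of $[k]$ of size $j+1$, noting that $j+1\leq k-2$.
\begin{itemize}
\item To form $\opA_j(\cC)$, start with disjoint $I$-blocks $B_I$, one for each $I$. For every sequence $\mathbf e=(e_I)_I$ in which $e_I$ is an edge of $B_I$, add a new copy $\cC_{\mathbf e}$ of $\cC$. For every $I$ and every face $f$ of $\cC_{\mathbf e}$ of type $I$, add the face $f\cup e_I$.
\item To form $\opB_j(\cC)$, start with $\cC$. For every $I$ and every set $\cF$ of $D$ ordered faces of $\cC$ of type $I$, add a new $I$-block with sides $X_{\cF}$ and $Y_{\cF}$. For every $f\in\cF$ and $z\in X_{\cF}\cup Y_{\cF}$, add the face $f\cup\{z\}$.
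\end{itemize}
\end{definition}

No new face repeats a color, so both operations produce complexes. They add a great many vertices, but they have little effect on the width.

\begin{lemma}
\label{lem:width}
Suppose that $\cC$ has width at most $w$, where $w\geq2^kD$. Then $\opA_j(\cC)$ has width at most $2^{k+2}w$, and $\opB_j(\cC)$ has width at most $w$.
\end{lemma}

\begin{proof}
In $\opA_j(\cC)$, list the vertices of the blocks first. Each of them comes last in at most $D+1$ faces. Then list the copies $\cC_{\mathbf e}$, each in an order witnessing the width of $\cC$. A face whose last vertex lies in $\cC_{\mathbf e}$ has the form $g\cup g'$, where $g$ is a face of $\cC_{\mathbf e}$ with the same last vertex and $g'$ is a possibly empty subset of some $e_I$. There are at most $4\cdot2^k$ choices of $g'$, which gives the first bound.

In $\opB_j(\cC)$, list the new vertices after those of $\cC$. Every new face contains a new vertex, so the counts for the old vertices do not change. A vertex $z\in X_{\cF}\cup Y_{\cF}$ lies in at most $2^{j+1}D$ subsets of the faces $f\cup\{z\}$ with $f\in\cF$, and in $D$ edges of its block. It lies in no other face, and $2^{j+1}D+D\leq2^kD$.
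\end{proof}

\subsection{Counting labels}

Let $G$ be given by Lemma~\ref{lem:host}. An \emph{embedding} of a complex $\cC$ is an injection $\phi$ from its vertices to $V(G)$ such that the image of every face is covered. The \emph{level-$j$ labels} of $\phi$ are the values $\ell_j(\phi(f))$, where $f$ ranges over the ordered faces of $\cC$ with $j+1$ vertices. We always count distinct labels.

\begin{lemma}
\label{lem:sieve}
Let $1\leq j\leq s$. If every embedding of $\cC$ has more than $M$ level-$j$ labels, then every embedding of $\opA_j(\cC)$ has more than $2^kD$ level-$j$ labels.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is an embedding of $\opA_j(\cC)$ whose set $T$ of level-$j$ labels has size at most $2^kD$. For each $I$, apply \ref{itm:sieve} to $T$ and the images of the two sides of $B_I$. This gives an edge $e_I$ of $B_I$ and a set $T_I\subseteq T$ of size at most $r$ with the following property: if a $(j+1)$-tuple avoids $\phi(e_I)$, its union with $\phi(e_I)$ is covered, and its label lies in $T$, then its label lies in $T_I$.

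Put $\mathbf e=(e_I)_I$, and let $f$ be an ordered face of $\cC_{\mathbf e}$ of type $I$. Since $f\cup e_I$ is a face, we have $\ell_j(\phi(f))\in T_I$. Hence the restriction of $\phi$ to $\cC_{\mathbf e}$ is an embedding of $\cC$ with at most $2^kr=M$ level-$j$ labels, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $1\leq j\leq s$. If every embedding of $\cC$ has more than $2^kD$ level-$j$ labels, then every embedding of $\opB_j(\cC)$ has more than $M$ level-$(j+1)$ labels.
\end{lemma}

\begin{proof}
Let $\phi$ be an embedding of $\opB_j(\cC)$. It restricts to an embedding of $\cC$, and there are at most $2^k$ types. So there is a set $\cF$ of $D$ ordered faces of $\cC$, all of the same type and with $j+1$ vertices, whose images have distinct labels. All pairs between $\phi(X_{\cF})$ and $\phi(Y_{\cF})$ are covered. By \ref{itm:read}, the labels $\ell_{j+1}(\phi(f),\phi(z))$ with $f\in\cF$ and $z\in X_{\cF}\cup Y_{\cF}$ take more than $M$ values. Each $(f,z)$ is an ordered face of $\opB_j(\cC)$, so these are level-$(j+1)$ labels of $\phi$.
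\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D=\lfloor d/2^{k^2}\rfloor$. Let $\cC_1$ be the graph $K_{2D,2D}$ with sides colored $1$ and $2$, and define
\[\cC_{j+1}=\opB_j(\opA_j(\cC_j))\qquad\text{for }1\leq j\leq s.\]
The width of $\cC_1$ is at most $2D+1\leq2^kD$. By Lemma~\ref{lem:width}, the width of $\cC_{s+1}$ is at most $2^{(k+2)s+k}D\leq2^{k^2}D\leq d$.

Form $H$ by extending each face $f$ of $\cC_{s+1}$ to an edge with $k-|f|$ new vertices, one of each missing color. Different faces use different new vertices. Then $H$ is $k$-uniform and $k$-partite, and it depends only on $k$ and $d$. List the vertices of $\cC_{s+1}$ in an order witnessing its width, and put the new vertices at the end. A subset of an edge of $H$ whose last vertex is old is a face of $\cC_{s+1}$. A new vertex lies in a single edge, and so in $2^{k-1}\leq d$ subsets of edges. Therefore $\dmax(H)\leq d$.

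Now let $n$ be large and let $G$ be given by Lemma~\ref{lem:host}. By \ref{itm:base}, every embedding of $\cC_1$ has at least $D>M$ level-$1$ labels. By Lemmas~\ref{lem:sieve} and~\ref{lem:step} and induction, every embedding of $\cC_j$ has more than $M$ level-$j$ labels for each $1\leq j\leq s+1$. On the other hand, \ref{itm:top} says that an embedding of $\cC_{s+1}$ has at most $k!<M$ level-$(s+1)$ labels. So $\cC_{s+1}$ has no embedding.

A copy of $H$ in $G$ would give such an embedding. Thus $\ex(n,H)\geq e(G)=\Omega_{k,d}(n^{k-\epsilon})$, and \eqref{eq:epsilon} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
Let $H_0$ be the complete $k$-partite $k$-uniform hypergraph with two parts of size $d$ and $k-2$ parts of size one. If a hypergraph on $n$ vertices has no copy of $H_0$, then the link of every set of $k-2$ vertices is a $K_{d,d}$-free graph. Each link therefore has $O_d(n^{2-1/d})$ edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54}. Summing over the links gives $\ex(n,H_0)=O_{k,d}(n^{k-1/d})$.

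For $1\leq i<k$, add $i-1$ fixed singleton parts to each edge of the $K_{d,d}$ between the two large parts. This gives a subhypergraph of the $i$-skeleton of $H_0$ with minimum degree $d$, so $d_i(H_0)\geq d$. Let $H_1$ be the disjoint union of $H_0$ and the hypergraph $H$ from Theorem~\ref{thm:main}. Then $d_i(H_1)=\max\{d_i(H_0),d_i(H)\}=d_i(H_0)$ for all $i$, while $\ex(n,H_1)\geq\ex(n,H)$.
\end{proof}

\section{Concluding remarks}
\label{sec:open}

\subsection{The correct dependence on the degeneracy}

Fix $k\geq4$, and let $\epsilon_k(d)$ be the supremum of those $\epsilon$ for which every $k$-uniform $k$-partite $H$ with $\dmax(H)\leq d$ satisfies $\ex(n,H)=O_H(n^{k-\epsilon})$. Theorems~\ref{thm:FSSTZ} and~\ref{thm:main} give
\[\frac{c_k}{d^{k-1}}\leq\epsilon_k(d)\leq\frac{C_k}{d}\left(\frac{\log\log d}{\log d}\right)^{k-3}\]
for large $d$, and a wide gap remains. Our method gains at most a logarithm at each level. The reason is that the proof of Lemma~\ref{lem:host}\ref{itm:read} needs $m$ to be polynomial in $D$, so an address carries only $O(\log D)$ bits. This suggests the following replacement for Conjecture~\ref{conj:FSSTZ}.

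\begin{question}
Let $k\geq3$. Is there $c_k>0$ such that every $k$-uniform $k$-partite hypergraph $H$ with $\dmax(H)\leq d$, where $d\geq2$, satisfies
\[\ex(n,H)\leq O_H\left(n^{k-\frac{c_k}{d(\log d)^{k-3}}}\right)?\]
\end{question}

\subsection{Uniformity three and bounded degree}

For $k=3$ the question above is the remaining case of Conjecture~\ref{conj:FSSTZ}. Our argument does not apply to it. We need two adjacent vertices $x,y$ that both read the label of a pair $u,v$, and these four vertices must lie in four different parts. In particular, our results do not decide the conjecture of \cite{FSSTZ} that the $3$-uniform hypergraph of a Latin square of order $d$ has Tur\'an number $n^{3-\Theta(1/d)}$.

Our examples also have vertices of degree much larger than $\dmax$. For instance, $J_L$ has maximum degree $d^2$. We do not know whether Conjecture~\ref{conj:FSSTZ} becomes true when $\dmax(H)$ is replaced by the maximum degree of $H$.

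\end{document}
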